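\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{note}[thm]{Notation}
\newtheorem{exa}[thm]{Example}

\newcommand{\X}{\mathcal X}
\newcommand{\A}{\mathcal A}
\newcommand{\Fin}{\mathfrak F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Xcd}{\mathcal X\mathrm{cd}_k\,}
\newcommand{\Fcd}{\mathfrak F\mathrm{cd}\,}
\newcommand{\Fcdk}{\mathfrak F\mathrm{cd}_k\,}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
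\DeclareMathOperator{\cd}{cd}

\title{Relative cohomological dimension and group extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the cohomological dimension of a group relative to a
family of subgroups does not change on passing to a subgroup of
finite index, provided that the family is closed under finite
extensions. We apply this to the family $\Fin$ of finite subgroups.
In particular, we show that the $\Fin$-cohomological dimension of
Nucinkis is subadditive under arbitrary group extensions, which
settles the extension problem for this invariant.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group and $k$ a commutative ring with identity. Let $\X$
be a \emph{family} of subgroups of $G$, that is, a nonempty set of
subgroups closed under conjugation and under taking subgroups. Recall
that a $kG$-module is \emph{$\X$-projective} if it is a direct summand
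of a direct sum of modules induced from members of $\X$. A complex of
$kG$-modules is \emph{$\X$-split} if it is contractible over $kH$ for
each $H\in\X$. The \emph{relative cohomological dimension} $\Xcd G$ is
the least $d$ for which there is an $\X$-split complex
\[
0\longrightarrow P_d\longrightarrow\cdots\longrightarrow P_0
\longrightarrow k\longrightarrow 0
\]
with all $P_i$ being $\X$-projective; it is $\infty$ if there is no
such complex. For a subgroup $N$ of $G$, we compute $\Xcd N$ using the
members of $\X$ that lie in $N$.

The family consisting of the trivial subgroup gives the usual
cohomological dimension $\cd_kG$. The family $\Fin$ of finite
subgroups gives, for $k=\Z$, the \emph{$\Fin$-cohomological dimension}
$\Fcd G$ of Nucinkis \cite{N1,N2}. It was introduced as an algebraic
counterpart of the dimension of proper actions on contractible
complexes.

We say that a subgroup $N$ of finite index \emph{detects} $\X$ if every
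subgroup $H$ of $G$ with $H\cap N\in\X$ belongs to $\X$. If $\X$ is
closed under passing to overgroups of finite index, as $\Fin$ is, then
every subgroup of finite index detects $\X$. Our first result has two
parts, a finiteness statement and a sharp value.

\begin{prop}\label{A}
Let $N$ be a normal subgroup of finite index in $G$ which detects
$\X$. Then
\begin{enumerate}
\item $\Xcd G\leq [G:N]\cdot\Xcd N$;
\item if $[G:N]$ is a prime, then $\Xcd G=\Xcd N$.
\end{enumerate}
\end{prop}

Part (1) is contained in Proposition~\ref{normres}, and part (2) is
Proposition~\ref{prime}. The passage from (1) to (2) resembles an idea
used by Wang for triangular matrix rings and finite EI category
algebras \cite[Proposition 1.1]{W}. There one first obtains finiteness,
and then sharpens it entry by entry, because projective and injective
modules coincide over the diagonal entries. Here the modules induced
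from $N$ play a similar role, being both projective and injective
relative to $N$. We build a finite resolution for $G$ in which every
term above degree $\Xcd N$ is induced from $N$, and we cancel these
terms one at a time.

A transfer argument then gives the following relative form of Serre's
theorem \cite{S} on subgroups of finite index.

\begin{thm}\label{B}
Let $N$ be a subgroup of finite index in $G$ which detects $\X$. Then
$\Xcd G=\Xcd N$. In particular, commensurable groups have the same
$\Fin$-cohomological dimension.
\end{thm}

We stress that $\Xcd G$ is not assumed to be finite. The extension
problem for the $\Fin$-cohomological dimension asks whether
$\Fcd G\leq\Fcd N+\Fcd G/N$ for every normal subgroup $N$ of $G$.
Nucinkis \cite{N2} showed that finiteness of $\Fcd$ is preserved by
extensions whose quotient has finite integral cohomological dimension.
Gandini \cite[Section 3]{G} reduced the problem to extensions by groups
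of prime order, and recorded that even the preservation of finiteness
under finite extensions was unknown. Mart\'{\i}nez-P\'erez and Nucinkis
\cite{MN} proved that $\Fcd$ is the virtual cohomological dimension for
virtually torsion-free groups. Degrijse \cite{D} obtained subadditivity
under a bound on the lengths of chains of finite subgroups. The closest
earlier result is due to St~John-Green \cite{SJG}: if $\Fcd G$ is
finite, then it equals the Gorenstein cohomological dimension, which is
subadditive by \cite{BDT}. This gives the inequality when $\Fcd G$ is
known to be finite beforehand. We prove it in general.

\begin{thm}\label{C}
Let $1\to N\to G\to Q\to 1$ be an exact sequence of groups. Then
\[
\Fcdk G\leq\Fcdk N+\Fcdk Q
\]
for every commutative ring $k$.
\end{thm}

Our proofs do not use \cite{MN,D,SJG}, and the theorem of \cite{MN}
just quoted is recovered in Example~\ref{ex:serre}. The starting point
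is Serre's tensor induction. As Gandini observed, it yields an exact
complex whose splitting over finite subgroups is unclear. We therefore
replace it by its derived functor in the sense of Dold and Puppe
\cite{DP}, which does preserve contractibility; see
Example~\ref{ex:naive}. That tensor induction is additive up to induced
terms is familiar from the norm map of Evens \cite{E}. We do not settle
the analogous extension problem for the Bredon dimension; see
Example~\ref{ex:bredon}.

The sections are arranged as follows. Section 2 collects what we need
about relative resolutions. In Section 3, we construct the norm of a
resolution and compute its terms. In Section 4, we treat subgroups of
prime index. In Section 5, we prove Theorems~\ref{B} and~\ref{C} and
give some consequences.

\section{Resolutions relative to a family}

This section gives a splitting criterion for the relative
cohomological dimension. The material is standard; compare
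\cite{N1,N2} and \cite[Section 3]{G}. We include proofs because we
work with arbitrary $\X$ and $k$.

Modules are left modules, and unadorned tensor products are over $k$.
Since $\X$ contains the trivial subgroup, an $\X$-split complex is
exact. An \emph{$\X$-resolution} of a $kG$-module $M$ is a complex
$(P,\partial)$ of $\X$-projective modules in degrees $\geq0$, with an
augmentation $P_0\to M$ such that the augmented complex is $\X$-split.

\begin{defi}
A $kG$-module is \emph{$\X$-special} if it is a direct summand of a
permutation module $k[X]$, where $X$ is a $G$-set all of whose
stabilizers belong to $\X$.
\end{defi}

An $\X$-special module is $\X$-projective, and so is its tensor product
with any $kG$-module. Here we use the isomorphism
$M\otimes k[G/H]\simeq\Ind_H^GM$.

\begin{lem}\label{resind}
Let $H$ be a subgroup of $G$. Restriction from $G$ to $H$ and induction
from $H$ to $G$ preserve $\X$-projective modules and $\X$-split
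complexes. In particular, $\Xcd H\leq\Xcd G$.
\end{lem}

\begin{proof}
It is immediate that restriction preserves split complexes and that
induction preserves $\X$-projective modules. For $L\in\X$, Mackey's
formula writes the restriction of $\Ind_L^GV$ to $H$ as a direct sum of
modules induced from subgroups $H\cap gLg^{-1}$, which belong to $\X$.
Let $D$ be an $\X$-split complex of $kH$-modules. The same formula
writes the restriction of $\Ind_H^GD$ to $L$ as a direct sum of
complexes obtained, by conjugation and induction, from the restrictions
of $D$ to subgroups $H\cap g^{-1}Lg$. All of these are contractible.
\end{proof}

Let $\Delta=\bigsqcup_{H\in\X}G/H$, and put $S_n=k[\Delta^{n+1}]$ with
the usual alternating differential. Each $H\in\X$ fixes a point of
$\Delta$, and inserting this point as the first coordinate is a
$kH$-linear contraction of the augmented complex. Thus $S$ is an
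$\X$-resolution of $k$ by $\X$-special modules, and $M\otimes S$ is an
$\X$-resolution of $M$.

By Frobenius reciprocity, $\Hom_{kG}(U,-)$ takes $\X$-split complexes
to exact complexes when $U$ is $\X$-projective. The usual comparison
argument then shows that any two $\X$-resolutions of $M$ are homotopy
equivalent. So the groups
\[
\Ext^n_\X(M,B)=H^n(\Hom_{kG}(P,B))
\]
do not depend on the $\X$-resolution $P$ of $M$. An $\X$-split short
exact sequence becomes split over $kG$ after tensoring with $S_n$.
Hence it induces a long exact sequence of these groups in the first
variable.

\begin{lem}\label{crit}
Let $P$ be an $\X$-resolution of $k$ over $kG$, and let $d\geq0$. The
following conditions are equivalent.
\begin{enumerate}
\item $\Xcd G\leq d$.
\item $\Ext^{d+1}_\X(k,B)=0$ for every $kG$-module $B$.
\item The submodule $\im\partial_{d+1}$ is a direct summand of the
$kG$-module $P_d$.
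\end{enumerate}
If they hold, then $k$ has an $\X$-resolution of length at most $d$ by
$\X$-special modules.
\end{lem}

\begin{proof}
``(1)$\Rightarrow$(2)'' Compute with a resolution of length at most
$d$.

``(2)$\Rightarrow$(3)'' Put $B=\im\partial_{d+1}$. The map
$\partial_{d+1}\colon P_{d+1}\to B$ is a cocycle, hence a coboundary.
So it equals $r\circ\partial_{d+1}$ for some $kG$-linear map
$r\colon P_d\to B$, and $r$ is a retraction onto $B$.

``(3)$\Rightarrow$(1)'' Consider the truncation
\begin{equation}\label{trunc}
0\longrightarrow P_d/\im\partial_{d+1}\longrightarrow P_{d-1}
\longrightarrow\cdots\longrightarrow P_0\longrightarrow k
\longrightarrow0.
\end{equation}
A contractible complex is an exact complex whose cycles are direct
summands, so \eqref{trunc} is $\X$-split. Its term of degree $d$ is
isomorphic to a direct summand of $P_d$, and is therefore
$\X$-projective.

For the last assertion, take $P=S$ in \eqref{trunc}.
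\end{proof}

The next lemma is the relative form of dimension shifting.

\begin{lem}\label{shift}
Let $0\to C_m\to\cdots\to C_0\to k\to0$ be an $\X$-split complex of
$kG$-modules. Assume that each $C_i$ is a direct summand of a direct
sum of modules $k[G/H]$ with $\Xcd H\leq n$. Then $\Xcd G\leq m+n$.
\end{lem}

\begin{proof}
By Lemma~\ref{resind}, each such $k[G/H]=\Ind_H^Gk$ has an
$\X$-resolution of length at most $n$. Hence $\Ext_\X^j(C_i,-)=0$ for
$j>n$. Let $Z_i$ be the image of the map leaving $C_i$, so that $Z_0=k$
and $Z_m\simeq C_m$. The sequences $0\to Z_{i+1}\to C_i\to Z_i\to0$ are
$\X$-split. Descending induction on $i$ gives $\Ext^j_\X(Z_i,-)=0$ for
$j>n+m-i$. Take $i=0$ and apply Lemma~\ref{crit}.
\end{proof}

Let $N$ be a subgroup of finite index in $G$, and let $f\colon U\to V$
be a $kN$-linear map between $kG$-modules. Its \emph{transfer} is the
$kG$-linear map
\[
\tr_N^G(f)=\sum_{gN\in G/N}g\circ f\circ g^{-1}.
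\]
For $kG$-linear maps $u$ and $v$ we have
$\tr_N^G(v\circ f\circ u)=v\circ\tr_N^G(f)\circ u$, whenever the
composite is defined. Moreover, $\tr_N^G(\Id)=[G:N]\cdot\Id$.

\begin{lem}\label{coprime}
Let $G_1,\dots,G_r$ be subgroups of finite index in $G$ whose indices
have greatest common divisor $1$. Then $\Xcd G=\max_i\Xcd G_i$.
\end{lem}

\begin{proof}
One inequality is in Lemma~\ref{resind}. Assume that $\Xcd G_i\leq d$
for all $i$, and let $P$ be an $\X$-resolution of $k$ over $kG$. By
Lemmas~\ref{resind} and~\ref{crit}, there are $kG_i$-linear retractions
$r_i\colon P_d\to\im\partial_{d+1}$. Choose integers $a_i$ with
$\sum_ia_i[G:G_i]=1$. Then $\sum_ia_i\tr_{G_i}^G(r_i)$ is a $kG$-linear
retraction, and Lemma~\ref{crit} gives $\Xcd G\leq d$.
\end{proof}

\section{The norm of a resolution}

Here we turn an $\X$-resolution for a normal subgroup of finite index
into one for the whole group, and we describe its terms explicitly.
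Throughout the section, $N$ is a normal subgroup of finite index in $G$
and $C=G/N$.

\begin{note}\label{graded}
For a subgroup $H$ of $G$, let $\A_H$ be the abelian category of
$kH$-modules $W$ equipped with a decomposition
$W=\bigoplus_{c\in C}W_c$ into $k$-submodules such that
$hW_c\subseteq W_{hc}$ for $h\in H$. Its morphisms are the $kH$-linear
maps that preserve the decomposition. For $W$ in $\A_H$ we put
\[
T(W)=\bigotimes_{c\in C}W_c,\qquad
h\Bigl(\bigotimes_{c\in C}w_c\Bigr)=\bigotimes_{c\in C}hw_{h^{-1}c}.
\]
This is a functor from $\A_H$ to $kH$-modules, and it commutes with
restriction to subgroups of $H$. It is not additive unless $C$ is
trivial.

For a $kN$-module $V$, we regard $\Ind V=kG\otimes_{kN}V$ as an object
of $\A_G$, with $(\Ind V)_{gN}=g\otimes V$. The $kG$-module
$\Nm V=T(\Ind V)$ is the \emph{tensor induction} of $V$.
\end{note}

\begin{lem}\label{special}
We have $\Nm k\simeq k$. If $N$ detects $\X$ and $V$ is an $\X$-special
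$kN$-module, then $\Nm V$ is an $\X$-special $kG$-module.
\end{lem}

\begin{proof}
Let $X$ be an $N$-set. Then $\Ind k[X]=k[G\times_NX]$. Consequently
$\Nm k[X]$ is the permutation module on the set of sections $s$ of the
projection $G\times_NX\to C$, with the action $(gs)(c)=g\,s(g^{-1}c)$.
If $X$ is a point, there is exactly one section, which proves the first
assertion.

Assume that the stabilizers of $X$ belong to $\X$, and let $H$ be the
stabilizer of a section $s$. The group $H\cap N$ fixes the value of $s$
at the identity coset, and this value lies in $N\times_NX=X$. Hence
$H\cap N\in\X$, and so $H\in\X$. Thus $\Nm k[X]$ is $\X$-special. Every
functor preserves retracts, so the same holds for $\Nm V$ when $V$ is a
direct summand of $k[X]$.
\end{proof}

\begin{lem}\label{gradedhtp}
Let $P$ be an $\X$-resolution of $k$ over $kN$, and let $H\in\X$. Then
the augmentation $\Ind P\to\Ind k$ is a homotopy equivalence of
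complexes in $\A_H$.
\end{lem}

\begin{proof}
Let $D$ be the augmented complex of $P$. It suffices to contract
$\Ind D$ in $\A_H$. Since $N$ is normal, the stabilizer in $H$ of every
$c\in C$ is $L=H\cap N$. For $c=gN$, the complex of $kL$-modules
$(\Ind D)_c=g\otimes D$ is conjugate to the restriction of $D$ to
$g^{-1}Lg$. This subgroup lies in $N$ and belongs to $\X$, so
$(\Ind D)_c$ has a $kL$-linear contraction $\sigma_c$.

Choose $\sigma_c$ for one element $c$ of each $H$-orbit in $C$, and put
$\sigma_{hc}=h\circ\sigma_c\circ h^{-1}$ for $h\in H$. This is well
defined because $\sigma_c$ commutes with $L$. The direct sum of these
maps is a contraction in $\A_H$.
\end{proof}

We recall the Dold--Kan correspondence; see
\cite[Sections 8.3 and 8.4, especially Theorem 8.4.1]{We}. Let $\A$ be
an abelian category. The \emph{normalized complex} of a simplicial
object $Y$ in $\A$ has in degree $n$ the quotient of $Y_n$ by the sum
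of the images of the degeneracies $s_i\colon Y_{n-1}\to Y_n$. This
defines an equivalence from simplicial objects to chain complexes in
degrees $\geq0$. We write $K$ for its standard quasi-inverse. We use
the following three facts.
\begin{enumerate}
\item[(a)] We have $K(P)_n=\bigoplus_\eta P_m$, where $\eta$ runs over
the order-preserving surjections $\{0,\dots,n\}\to\{0,\dots,m\}$,
$m\leq n$. The degeneracy $s_i$ maps the summand of $K(P)_{n-1}$
indexed by $\eta$ identically to the summand indexed by
$\eta\circ\sigma^i$, where $\sigma^i$ is the order-preserving
surjection $\{0,\dots,n\}\to\{0,\dots,n-1\}$ that identifies $i$ and
$i+1$.
\item[(b)] The functor $K$ takes chain homotopic maps to simplicially
homotopic maps. Normalization takes simplicially homotopic maps to
chain homotopic maps.
\item[(c)] A simplicial homotopy is a collection of morphisms subject
to identities that involve composition only. Hence any functor,
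additive or not, preserves simplicial homotopies when it is applied
degreewise.
\end{enumerate}

\begin{defi}
Let $P$ be a complex of $kN$-modules in degrees $\geq0$. Its
\emph{norm} $P^\sharp$ is the normalized complex of the simplicial
$kG$-module $T(K(\Ind P))$, whose term of degree $n$ is
$\Nm(K(P)_n)$.
\end{defi}

Let $\mathcal J_n$ be the set of families $J=(J_c)_{c\in C}$ of subsets
of $\{1,\dots,n\}$ with $\bigcup_cJ_c=\{1,\dots,n\}$. The group $G$
acts on $\mathcal J_n$ through $C$, by $(gJ)_c=J_{g^{-1}c}$. For any
family $J$ of subsets of $\{1,\dots,n\}$, put
\[
P(J)=\bigotimes_{c\in C}\bigl(\Ind P_{|J_c|}\bigr)_c .
\]

\begin{lem}\label{terms}
The $kG$-module $P^\sharp_n$ is isomorphic to a direct summand of
$\Nm(K(P)_n)$. More precisely,
\begin{equation}\label{formula}
P^\sharp_n\simeq\bigoplus_{J\in\mathcal J_n}P(J),
\end{equation}
where $g\in G$ maps $P(J)$ onto $P(gJ)$.
\end{lem}

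\begin{proof}
An order-preserving surjection $\eta$ from $\{0,\dots,n\}$ onto
$\{0,\dots,m\}$ is determined by its set of jumps
$\{j\mid\eta(j)\neq\eta(j-1)\}$. This is an arbitrary subset of
$\{1,\dots,n\}$ with $m$ elements. By (a), $K(P)_n$ is therefore the
direct sum of the modules $P_{|I|}$ over all subsets $I$ of
$\{1,\dots,n\}$. Moreover, $s_i$ is an isomorphism from $K(P)_{n-1}$
onto the sum of the summands with $i+1\notin I$.

Expanding the tensor product, we find that $\Nm(K(P)_n)$ is the direct
sum of the $P(J)$ over all families $J$ of subsets of $\{1,\dots,n\}$,
and that $gP(J)=P(gJ)$. The image of $\Nm(s_i)$ is the sum of the
$P(J)$ with $i+1\notin\bigcup_cJ_c$. As $i$ runs from $0$ to $n-1$,
these images add up to the sum of the $P(J)$ with
$J\notin\mathcal J_n$. The right hand side of \eqref{formula} is a
$kG$-submodule complementary to this sum.
\end{proof}

The following result contains Proposition~\ref{A}(1).

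\begin{prop}\label{normres}
Assume that $N$ detects $\X$. Let $P$ be an $\X$-resolution of $k$ over
$kN$, of length at most $d$, by $\X$-special modules. Then $P^\sharp$
is an $\X$-resolution of $k$ over $kG$, of length at most $[G:N]d$, by
$\X$-special modules. In particular, $\Xcd G\leq[G:N]\cdot\Xcd N$.
\end{prop}

\begin{proof}
Regard $k$ as a complex in degree $0$. Then $T(K(\Ind k))$ is the
constant simplicial module $\Nm k\simeq k$, whose normalized complex is
$k$. So the augmentation of $P$ induces a $kG$-linear augmentation
$P^\sharp\to k$.

Let $H\in\X$. By Lemma~\ref{gradedhtp} and (b), the map
$K(\Ind P)\to K(\Ind k)$ is a simplicial homotopy equivalence in
$\A_H$. By (c), its image under $T$ is a simplicial homotopy
equivalence of simplicial $kH$-modules. By (b) again, $P^\sharp\to k$
is a homotopy equivalence over $kH$. Thus the augmented complex of
$P^\sharp$ is $\X$-split.

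Each $K(P)_n$ is $\X$-special, being a finite direct sum of terms of
$P$. Hence $P^\sharp_n$ is $\X$-special by Lemmas~\ref{special}
and~\ref{terms}. If $J\in\mathcal J_n$ and $P(J)\neq0$, then
$|J_c|\leq d$ for every $c$, and so $n\leq[G:N]d$. This bounds the
length. The last assertion follows from Lemma~\ref{crit}.
\end{proof}

\begin{exa}\label{ex:naive}
Let $G$ have order $2$, let $N$ be trivial and let $k=\Z$. Let $P$ be
the contractible complex $\Z\overset{\Id}{\to}\Z$ in degrees $1$ and
$0$. The ordinary tensor induction of $P$ is
\[
0\longrightarrow\Z^-\longrightarrow\Z G\longrightarrow\Z
\longrightarrow0,
\]
where $\Z^-$ is the sign module. It is exact, but not contractible over
$\Z G$. On the other hand, by \eqref{formula} the norm $P^\sharp$ has
the form
\[
0\longrightarrow\Z G\longrightarrow\Z G\oplus\Z\longrightarrow\Z
\longrightarrow0,
\]
and it is contractible over $\Z G$ by (b) and (c).
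\end{exa}

\section{Subgroups of prime index}

We now shorten the resolution of Proposition~\ref{normres} when the
index is a prime. This proves Proposition~\ref{A}(2).

Let $N$ be a subgroup of finite index in $G$. We call a $kG$-module
\emph{$N$-projective} if it is a direct summand of a module induced
from $N$. The next lemma is part of Higman's criterion \cite{H}. It
says that such modules are also injective relative to $N$.

\begin{lem}\label{higman}
Let $u\colon U\to V$ be a map of $kG$-modules with $U$ being
$N$-projective. If $u$ has a $kN$-linear left inverse, then it has a
$kG$-linear left inverse.
\end{lem}

\begin{proof}
The projection of $\Ind_N^GW$ onto $1\otimes W$ is $kN$-linear, and its
transfer is the identity. Composing with an inclusion and a retraction,
we obtain a $kN$-linear endomorphism $\theta$ of $U$ with
$\tr_N^G(\theta)=\Id_U$. Let $r$ be a $kN$-linear left inverse of $u$.
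Then
\[
\tr_N^G(\theta\circ r)\circ u=\tr_N^G(\theta\circ r\circ u)=\Id_U.
\qedhere
\]
\end{proof}

\begin{lem}\label{shorten}
Let $N$ be a subgroup of finite index in $G$ with $\Xcd N\leq d$.
Assume that $k$ has an $\X$-resolution $R$ over $kG$ of finite length
such that $R_i$ is $N$-projective for all $i>d$. Then $\Xcd G\leq d$.
\end{lem}

\begin{proof}
We argue by induction on the length $n$ of $R$. There is nothing to
prove if $n\leq d$, so let $n>d$. The map
$\partial_n\colon R_n\to R_{n-1}$ is injective. By Lemma~\ref{resind},
$R$ is an $\X$-resolution over $kN$. Since $\Xcd N\leq n-1$,
Lemma~\ref{crit} shows that $\partial_n$ has a $kN$-linear left
inverse. The module $R_n$ is $N$-projective, so $\partial_n$ has a
$kG$-linear left inverse by Lemma~\ref{higman}.

Thus $R_{n-1}/\im\partial_n$ is isomorphic to a direct summand of
$R_{n-1}$. It is $\X$-projective, and it is $N$-projective if $n-1>d$.
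Truncating as in \eqref{trunc}, we get a resolution of length at most
$n-1$ which satisfies the same hypotheses.
\end{proof}

\begin{lem}\label{induced}
Let $N$ be a normal subgroup of prime index in $G$. Let $P$ be a
complex of $kN$-modules concentrated in degrees $0,\dots,d$. Then
$P^\sharp_n$ is induced from $N$ for every $n>d$.
\end{lem}

\begin{proof}
We use \eqref{formula}. The only element of $\mathcal J_n$ fixed by
$C=G/N$ is the family with $J_c=\{1,\dots,n\}$ for all $c$. Its summand
vanishes, because $P_n=0$. Since $C$ has prime order, it acts freely on
the remaining elements of $\mathcal J_n$. Let $W$ be the sum of the
$P(J)$ over a set of representatives of these free orbits. Then $W$ is
a $kN$-submodule, and
\[
P^\sharp_n=\bigoplus_{gN\in C}gW\simeq\Ind_N^GW. \qedhere
\]
\end{proof}

\begin{prop}\label{prime}
Let $N$ be a normal subgroup of prime index in $G$ which detects $\X$.
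Then $\Xcd G=\Xcd N$.
\end{prop}

\begin{proof}
We have $\Xcd N\leq\Xcd G$ by Lemma~\ref{resind}, so we may assume that
$d=\Xcd N$ is finite. By Lemma~\ref{crit}, $k$ has an $\X$-resolution
$P$ over $kN$ of length at most $d$ by $\X$-special modules. By
Proposition~\ref{normres}, $P^\sharp$ is an $\X$-resolution of $k$ over
$kG$ of finite length. Its terms in degrees above $d$ are induced from
$N$ by Lemma~\ref{induced}. Lemma~\ref{shorten} now gives
$\Xcd G\leq d$.
\end{proof}

\section{The main results}

In this last section we pass from prime index to arbitrary finite
index, and then to arbitrary extensions.

\begin{thm}\label{finite}
Let $N$ be a subgroup of finite index in $G$ which detects $\X$. Then
$\Xcd G=\Xcd N$.
\end{thm}

\begin{proof}
Since $\X$ is closed under conjugation, every conjugate of $N$ detects
$\X$. If $N_1$ and $N_2$ detect $\X$, then so does $N_1\cap N_2$: from
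$H\cap N_1\cap N_2\in\X$ we get first $H\cap N_1\in\X$ and then
$H\in\X$. Hence the intersection $N_0$ of the conjugates of $N$ detects
$\X$. By Lemma~\ref{resind} we have
\[
\Xcd N_0\leq\Xcd N\leq\Xcd G,
\]
so we may assume that $N$ is normal. We may also assume that $N\neq G$.

Let $p$ be a prime dividing $[G:N]$, and let $G_p$ be the preimage of a
Sylow $p$-subgroup of $G/N$. There is a chain
\[
N=L_0\leq L_1\leq\cdots\leq L_t=G_p
\]
in which $L_{i-1}$ is normal of index $p$ in $L_i$. If $H\leq L_i$ and
$H\cap L_{i-1}\in\X$, then $H\cap N\in\X$, and so $H\in\X$. Thus
Proposition~\ref{prime} applies at each step, and $\Xcd G_p=\Xcd N$.
The indices $[G:G_p]$, for $p$ dividing $[G:N]$, have greatest common
divisor $1$. The result follows from Lemma~\ref{coprime}.
\end{proof}

A subgroup $H$ is finite as soon as $H\cap N$ is finite for some $N$ of
finite index. So every subgroup of finite index detects $\Fin$, and
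Theorem~\ref{B} follows.

\begin{exa}\label{ex:serre}
Let $G$ be torsion-free. Then every subgroup $N$ of finite index
detects the trivial family, and Theorem~\ref{finite} is Serre's theorem
$\cd_kG=\cd_kN$; see \cite{S}. The detection hypothesis cannot be
omitted: for a nontrivial finite group $G$ and $N=1$ we have
$\cd_\Z N=0$ and $\cd_\Z G=\infty$.

Now let $G$ be any group with a torsion-free subgroup $N$ of finite
index. The only finite subgroup of $N$ is trivial, so
$\Fcd G=\Fcd N=\cd_\Z N$. This is the equality of $\Fcd G$ with the
virtual cohomological dimension proved in \cite{MN}.
\end{exa}

\begin{exa}
Each of the following families is closed under passing to overgroups of
finite index: the virtually cyclic subgroups, the virtually abelian
subgroups, the virtually nilpotent subgroups and the amenable
subgroups. By Theorem~\ref{finite}, the cohomological dimension
relative to any of them is a commensurability invariant.
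\end{exa}

We now prove Theorem~\ref{C}. Its deduction from the case of finite
extensions follows Gandini \cite[Section 3]{G}.

\begin{thm}\label{subadd}
Let $1\to N\to G\to Q\to1$ be an exact sequence of groups. Then
$\Fcdk G\leq\Fcdk N+\Fcdk Q$.
\end{thm}

\begin{proof}
We may assume that $n=\Fcdk N$ and $m=\Fcdk Q$ are finite. By
Lemma~\ref{crit}, there is an $\Fin$-split complex
\[
0\longrightarrow C_m\longrightarrow\cdots\longrightarrow C_0
\longrightarrow k\longrightarrow0
\]
of $kQ$-modules in which the $C_i$ are $\Fin$-special. We regard it as
a complex of $kG$-modules. Finite subgroups of $G$ have finite images
in $Q$, so it remains $\Fin$-split. Each $C_i$ is a direct summand of a
direct sum of modules $k[G/H]$, where $H$ is the preimage of a finite
subgroup of $Q$. Such an $H$ contains $N$ with finite index, so
$\Fcdk H=n$ by Theorem~\ref{finite}. Lemma~\ref{shift} gives
$\Fcdk G\leq m+n$.
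\end{proof}

For the geometric consequences, we use the following theorem of Bouc
\cite{Bo} and Kropholler and Wall \cite{KW}: if $H$ is a finite group
and $Y$ is a finite dimensional contractible $H$-CW-complex, then the
augmented cellular chain complex of $Y$ is contractible over $\Z H$.

\begin{cor}\label{locfin}
Let $G$ act simplicially on a locally finite contractible simplicial
complex $Y$ of dimension $m$. Let $G_y$ be the stabilizer of a vertex.
Then
\[
\Fcd G_y\leq\Fcd G\leq\Fcd G_y+m.
\]
\end{cor}

\begin{proof}
After barycentric subdivision, $Y$ is a $G$-CW-complex. It is connected
and locally finite, so the stabilizer of any simplex has finite orbits
on the set of simplices. Hence all simplex stabilizers are
commensurable with $G_y$. By Theorem~\ref{finite}, they all have the
same $\Fin$-cohomological dimension. The augmented chain complex of $Y$
is $\Fin$-split by the theorem just quoted. Now apply
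Lemmas~\ref{resind} and~\ref{shift}.
\end{proof}

\begin{exa}\label{ex:bredon}
Let $1\to N\to G\to Q\to1$ be exact. Suppose that $N$ and $Q$ act with
finite stabilizers on contractible CW-complexes of dimensions $n$ and
$m$, respectively, each stabilizer fixing its cell pointwise. By the
theorem of Bouc and Kropholler--Wall, $\Fcd N\leq n$ and
$\Fcd Q\leq m$. Theorem~\ref{subadd} then gives $\Fcd G\leq n+m$, with
no restriction on the finite subgroups of $N$ or $Q$.

The corresponding inequality fails for the Bredon cohomological
dimension with respect to $\Fin$. Leary and Nucinkis \cite{LN}
constructed groups of Bredon dimension $3n$ having a subgroup of finite
index of Bredon dimension $2n$. Whether finiteness of the Bredon
dimension is preserved by extensions is a separate question, recorded
in \cite[Section 1]{G}, and our results do not answer it. They do show
that any extension of two groups of finite Bredon dimension has finite
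$\Fin$-cohomological dimension.
\end{exa}

\end{document}
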